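# Order 2k+1 post-processing of discontinuous Galerkin solutions of nonlinear hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For linear hyperbolic equations, a local convolution (the SIAC filter) raises the accuracy of the degree-$k$ discontinuous Galerkin (DG) solution to order $2k+1$. For nonlinear conservation laws this rate is observed, but the best proved rate is $\frac32k+1$, in one dimension and without sonic points. We prove the rate $2k+1$ in the maximum norm for symmetrizable systems, in any dimension, for every $k\ge1$, on any periodic mesh with non-characteristic faces. We also obtain the optimal rate $k+1$ for the unfiltered error and all its divided differences, and local versions of these results. Finally, we show that the rate $2k+1$ fails for the upwind scheme at a sonic point.

## 1. Previous results

Cockburn, Luskin, Shu and Süli [5] proved that, for linear hyperbolic problems on translation-invariant meshes, the filtered DG solution has $L^2$ error $O(h^{2k+1})$. The order $\min\{2k+1,\,2k+2-d/2\}$ in the maximum norm was proved in [7]. These proofs apply a negative-norm estimate to divided differences of the error.

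Negative-norm estimates extend to nonlinear laws [8], but divided differences no longer solve the same scheme. The best nonlinear results are due to Meng and Ryan. They treat one-dimensional scalar laws with $|f'(u)|$ bounded below [10], and one-dimensional systems with $f'(u)$ symmetric positive definite [11], with upwind fluxes. In $L^2$ they prove order $k+\frac32-\frac\alpha2$ for the $\alpha$-th divided difference, $1\le\alpha\le k+1$, and order $\frac32k+1$ after filtering. These are still the results listed as available in the 2026 paper [6, Remark 4.6].

Even the unfiltered order $k+1$ is known only in special situations. The general estimate has order $k+\frac12$ (see [17] for symmetrizable systems), which is sharp on arbitrary meshes [14]. For scalar equations, order $k+1$ is known for linear transport on certain non-characteristic triangulations [15], and for nonlinear laws with $P^k$ elements on uniform two-dimensional Cartesian meshes [9, 3]. For one-dimensional scalar laws with fixed wind direction and suitable initialization, cell averages converge with order $2k+1$ [2]. I know of no order $k+1$ result for multidimensional nonlinear systems on triangular or tetrahedral meshes.

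**Method.** We start from an idea of Peng and Wu [13], developed for central DG schemes for linear advection and building on the correction functions of [4]. They split the residual in two. The part seen by zero-mean test functions is removed by correctors. The part seen by constants is smaller than expected because it has a difference structure, which they call *weak cancellation*. Their hierarchy stops after two levels, when this cancellation is exhausted.

We use the same splitting on a period of the mesh. At each level we add a corrector of nonzero mean that restores the weak cancellation, so the hierarchy continues to all orders. Comparing a nonlinear scheme with a high-order expansion goes back to Strang [16]. Correctors for constant-coefficient transport on periodic meshes appear in [1]. The localization follows Nitsche and Schatz [12].

## 2. Setting and new results

Let $Q=\mathbb T^d\times[0,T]$, and let $u\in C^\infty(Q;\mathbb R^m)$ solve
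$$u_t+\sum_{j=1}^d\partial_jf_j(u)=0 .$$
The $f_j$ are smooth near the range of $u$. Put $A_j=f_j'$, $f_n=\sum n_jf_j$ and $A_n=f_n'$. We assume there is a smooth symmetric positive definite $S(u)$ with every $SA_j$ symmetric.

**Mesh.** Fix a locally finite $\mathbb Z^d$-periodic partition of $\mathbb R^d$ into convex polytopes. Let $Y$ be the union of one cell from each translation class, so $|Y|=1$. Each class carries a finite-dimensional space of polynomials that contains $P^k$, $k\ge1$, and is closed under differentiation. Examples are $P^k$ and $Q^k$.

Scaling by $h=1/N$ gives a mesh of $\mathbb T^d$ and a space $V_h$ of $\mathbb R^m$-valued piecewise polynomials, with $L^2$ projection $\Pi$. On a face $\gamma$, the normal $n$ points from the $-$ side to the $+$ side. We write $[v]=v^+-v^-$ and $\{v\}=\frac12(v^++v^-)$.

**Scheme.** The numerical flux satisfies $\hat f_n(a,a)=f_n(a)$ and $\hat f_n(a,b)=-\hat f_{-n}(b,a)$. The DG solution is defined by $u_h(0)=\Pi u(0)$ and
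$$(\partial_tu_h,\varphi)=H(u_h,\varphi):=\sum_K\int_K\sum_jf_j(u_h)\cdot\partial_j\varphi+\sum_\gamma\int_\gamma\hat f_n(u_h^-,u_h^+)\cdot[\varphi]\qquad(\varphi\in V_h).$$

We use two open conditions on a state $c$, each required for all face normals $n$.

- **(D)** $\hat f_n$ is smooth near $(c,c)$, and $D_n=(\partial_a\hat f_n-\partial_b\hat f_n)(c,c)$ satisfies $S(c)D_nz\cdot z>0$ for $z\neq0$.
- **(N)** $\det A_n(c)\ne0$.

The Lax–Friedrichs flux with a constant positive coefficient always satisfies (D). Under (N), so do Roe's flux and the scalar Godunov and Engquist–Osher fluxes. The hypotheses of [10, 11] imply (N). For the Euler equations, (N) says that the normal velocity is neither zero nor sonic.

**Filter.** Let $\Phi$ be bounded with compact support, and put $\Phi_h=h^{-d}\Phi(\cdot/h)$. Assume:

- **(K1)** $\Phi*q=q$ for all polynomials $q$ of degree at most $2k$.
- **(K2)** $\sum_{i\in\mathbb Z^d}(z+i)^\alpha\Phi(z+i)$ is independent of $z$ for $|\alpha|\le k-1$.

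The kernel of [5] is a combination of integer translates of the tensor-product B-spline of order $k+1$, chosen to satisfy (K1). Its Fourier transform vanishes to order $k+1$ on $2\pi\mathbb Z^d\setminus\{0\}$, so Poisson summation gives the Strang–Fix condition (K2).

Let $\partial_h^\alpha$ denote products of the differences $(v(x+he_j)-v(x))/h$. A *profile* is a function $a(x,y,t)$ that is periodic and measurable in $y$ and smooth in $(x,t)$, with each $(x,t)$-derivative bounded. A *layer profile* $b(x,y,\tau)$, $\tau\ge0$, is defined likewise, but each $(x,\tau)$-derivative is $O((1+\tau)^{-s})$ for every $s$. Write $\langle g\rangle=\int_Yg\,dy$. Throughout, $h$ is sufficiently small and constants are independent of $h$.

**Theorem 1.** *Suppose all values of $u$ satisfy (D) and (N). Then $u_h$ exists on $[0,T]$. For every $M\ge2k$ there are profiles $a_j$ and layer profiles $b_j$ such that, uniformly on $Q$,*
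$$u_h-u=\sum_{j=k+1}^Mh^j\Big(a_j\big(x,\tfrac xh,t\big)+b_j\big(x,\tfrac xh,\tfrac th\big)\Big)+O(h^{M+1}),\tag{1}$$
$$\langle a_j\rangle=\langle b_j\rangle=0\qquad\text{for }j\le2k.\tag{2}$$
*For every multi-index $\alpha$, including $\alpha=0$,*
$$\|\partial_h^\alpha(u_h-u)\|_{L^\infty(Q)}\le Ch^{k+1},\qquad\|\partial_h^\alpha(\Phi_h*u_h-u)\|_{L^\infty(Q)}\le Ch^{2k+1}.\tag{3}$$
*The average of $u_h-u$ over each period $h(i+Y)$ is $O(h^{k+2})$.*

The next theorem needs (N) only in a domain of determinacy.

**Theorem 2.** *Let $\psi\in C^\infty(Q)$ and $\Omega_\delta=\{\psi\le-\delta\}$. Suppose that on $\Omega_0$ the values of $u$ satisfy (D) and (N), and that there*
$$\psi_tS+\sum_j(\partial_j\psi)SA_j\ge0.\tag{4}$$
*If $u_h$ exists on $[0,T]$ and $\|u_h-u\|_{L^\infty(\Omega_0)}\le Ch$, then the conclusions of Theorem 1 hold on $\Omega_\delta$ for every $\delta>0$. This assumption on $u_h$ holds whenever all values of $u$ satisfy (D) and $2k>d+1$.*

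For a scalar law, $\psi=\epsilon-\prod_nA_n(u)^2$ satisfies (4) with equality. So with the Lax–Friedrichs flux and $2k>d+1$, the bounds (3) hold for every smooth solution, on every compact set where no $A_n(u)$ vanishes.

Sonic points cannot simply be admitted in Theorem 1.

**Theorem 3.** *Consider Burgers' equation with the Godunov flux and $P^k$ elements, $k\ge1$, on the cells $[ih,(i+1)h]$. Let $u$ be smooth on $Q$, with $u(x,0)=x+x^{k+1}$ near $0$. Let $\Phi$ satisfy (K1). For all but finitely many $t\in[0,T]$ there is $c>0$ such that, for all small $h$,*
$$\|(\Phi_h*u_h-u)(t)\|_{L^\infty}\ge ch^{k+1},\qquad\|(\Phi_h*u_h-u)(t)\|_{L^2}\ge ch^{k+3/2}.$$

All results concern the semidiscrete scheme with exact integration. I do not track the finite smoothness of $u$ that each estimate needs.

## 3. The cell operator

Write $\|\cdot\|$ for the $L^2$ norm and $|v|_J^2=\sum_\gamma\int_\gamma|[v]|^2$. The linearization of $H$ at $u$ is
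$$B(\xi,\varphi)=\sum_K\int_K\sum_jA_j\xi\cdot\partial_j\varphi+\sum_\gamma\int_\gamma\big(A_n\{\xi\}-\tfrac12D_n[\xi]\big)\cdot[\varphi].$$
For piecewise smooth $\xi,\varphi$ and a smooth scalar $\omega$, integration by parts gives
$$B(\xi,\varphi)=-\sum_K\int_K\sum_j\partial_j(A_j\xi)\cdot\varphi-\sum_\gamma\int_\gamma\big(A_n[\xi]\cdot\{\varphi\}+\tfrac12D_n[\xi]\cdot[\varphi]\big),\tag{5}$$
$$B(\xi,\omega S\xi)=-\frac12\sum_\gamma\int_\gamma\omega SD_n[\xi]\cdot[\xi]+\int\Big(\frac12\sum_j(\partial_j\omega)SA_j+\omega R_0\Big)\xi\cdot\xi,\tag{6}$$
where $R_0=\sum_j\big((\partial_jS)A_j-\frac12\partial_j(SA_j)\big)$.

### Lattice form of the scheme

Let $W$ be the unscaled finite element space on $Y$. Then $W=\mathbb R^m\oplus W_0$, where $W_0=\{w:\langle w\rangle=0\}$. Identify $v\in V_h$ with the family $v_i=v(h(i+\cdot))\in W$. The scheme becomes
$$h\,\dot v_i=\mathcal F\big((v_{i+\nu})_\nu\big).$$
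Here $\nu$ runs over a fixed finite subset of $\mathbb Z^d$, and $\mathcal F$ is the $h$-independent, $W$-valued map defined by
$$\big(\mathcal F((w_\nu)_\nu),\varphi\big)_Y=\sum_{K\subset Y}\Big(\int_K\sum_jf_j(w_0)\cdot\partial_j\varphi-\int_{\partial K}\hat f_n(w_0,w^{\rm ext})\cdot\varphi\Big).$$
In this formula $n$ is the outward normal, and $w^{\rm ext}$ is the exterior trace of the function equal to $w_\nu(\cdot-\nu)$ on $Y+\nu$. The formula also makes sense for continuous non-polynomial $w_\nu$.

For $\nu\ne0$, let $\Gamma_\nu$ be the union of the faces shared by $Y$ and $Y+\nu$, with $n$ pointing out of $Y$. Put
$$G_\nu(v,w)=\int_{\Gamma_\nu}\hat f_n\big(v(y),w(y-\nu)\big).$$
Fluxes through faces interior to $Y$ cancel, and $G_{-\nu}(v,w)=-G_\nu(w,v)$. Hence
$$\langle\mathcal F((w_\nu)_\nu)\rangle=-\frac12\sum_{\nu\ne0}\big(G_\nu(w_0,w_\nu)-G_\nu(w_{-\nu},w_0)\big).\tag{7}$$
The set $\Gamma_{-\nu}$ is $\Gamma_\nu-\nu$ with the opposite normal. Pairing these sets in the identity $\int_{\partial Y}y_ln_j=\delta_{lj}$ gives
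$$\frac12\sum_{\nu\neq0}\nu_l\int_{\Gamma_\nu}n_j=\delta_{lj}.\tag{8}$$

For a constant state $c$, define the *cell operator* on $W$ by
$$L(c)w=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\mathcal F\big((c+\epsilon w)_\nu\big).$$
It represents $B$ on one period, with $h=1$, coefficients frozen at $c$, and $w$ extended periodically. It annihilates constants, and by (7) its range lies in $W_0$.

**Lemma 4.** *If $c$ satisfies (D) and (N), every eigenvalue of $L_0(c):=L(c)|_{W_0}$ has negative real part.*

*Proof.* Suppose $Lw=\lambda w$, with $w\ne0$ complex-valued and $\operatorname{Re}\lambda\ge0$. We show that $w$ is constant.

Apply (6) with $\omega=1$ to the real and imaginary parts of $w$. By (D),
$$\operatorname{Re}\lambda\int_YSw\cdot\bar w\le-c_1|w|_J^2$$
for some $c_1>0$. So the periodic extension of $w$ has no jumps.

The local spaces are closed under differentiation, so (5) gives $\lambda w=-\sum_jA_j\partial_jw$ on each cell. Comparing terms of highest degree gives $\lambda=0$. Thus $\sum_jA_j\partial_jw=0$ on each cell.

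Let $q$ be the difference of the polynomials representing $w$ on two cells that share a face. The face lies in a hyperplane $\{s=0\}$, where $s=n\cdot y-\text{const}$, and $q$ vanishes there. If $q\neq0$, write $q=s^rq_1$ with $r\ge1$ and $q_1$ not identically zero on the hyperplane. Then
$$0=\sum_jA_j\partial_jq=s^{r-1}\Big(rA_nq_1+s\sum_jA_j\partial_jq_1\Big).$$
Hence $A_nq_1=0$ on the hyperplane, which contradicts (N).

Any two cells are joined by a chain of cells sharing faces, so $w$ is a single polynomial on $\mathbb R^d$. Being periodic, it is constant. ∎

Consequently $L_0(c)^{-1}$ is smooth in $c$. By the Cauchy integral formula, $e^{\tau L_0(c)}$ and its $c$-derivatives decay exponentially as $\tau\to\infty$, locally uniformly in $c$.

## 4. Correctors to all orders

Let $\Omega\subset Q$ be a compact set on which the values of $u$ satisfy (D) and (N). In this section $h\in[0,h_0]$ is a continuous variable, $(x,t)$ ranges over a neighbourhood of $\Omega$ in $Q$, and $\tau\ge0$ is an independent variable. The neighbourhood and $h_0$ may shrink finitely many times.

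We use three classes of functions:

- $\mathcal C$ consists of the smooth functions of $(x,t,h)$.
- $\mathcal E$ consists of the smooth functions of $(x,t,\tau,h)$ each of whose derivatives is uniformly $O((1+\tau)^{-s})$ for every $s$.
- $\mathcal A=\mathcal C\oplus\mathcal E$. For $g\in\mathcal A$ we write $g=g^\infty+g^\flat$ accordingly.

The class $\mathcal A$ is closed under products, derivatives, the shifts $x\mapsto x+h\nu$, and composition with smooth maps. By Taylor's formula, an element that vanishes at $h=0$ lies in $h\mathcal A$. The same statements hold for $\mathcal C$. The operator
$$\Delta_\nu g=\frac{g(x)-g(x-h\nu)}h=\int_0^1\nu\cdot\nabla_xg(x-\theta h\nu)\,d\theta$$
maps $h^p\mathcal C$ into itself.

For $W$-valued $U\in\mathcal A$ and $V\in\mathcal C$, both equal to $u(x,t)$ at $h=0$, define
$$\mathcal R[U]=(h\partial_t+\partial_\tau)U-\mathcal F\big((U(x+h\nu))_\nu\big),$$
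$$\mathcal M[V]=\partial_t\langle V\rangle+\frac12\sum_{\nu\ne0}\Delta_\nu\, G_\nu\big(V(x),V(x+h\nu)\big).$$
By (7),
$$\langle\mathcal R[U]^\infty\rangle=h\,\mathcal M[U^\infty].\tag{9}$$
This extra factor $h$ is the weak cancellation for constant test functions.

Let $P(x,t,h)\in W$ be the $L^2(Y)$ projection of the function $u^x(y)=u(x+hy,t)$.

**Proposition 5.** *For every $p\ge k$ there is $U_p=P+\sum_{j=k+1}^ph^jw_j$ such that*
$$\mathcal R[U_p]\in h^{p+1}\mathcal A,\qquad\mathcal M[U_p^\infty]\in h^{p+1}\mathcal C.\tag{10}$$
*Each $w_j\in\mathcal A$ is $W$-valued, is independent of $h$, and vanishes at $t=\tau=0$.*

*Proof.* **The case $p=k$.** Consistency of the flux gives
$$h\partial_tP=\mathcal F\big((u^{x+h\nu})_\nu\big).$$
Since $P-u^x=O(h^{k+1})$ uniformly on $Y$, the smooth function $\mathcal R[P]$ is $O(h^{k+1})$. It therefore lies in $h^{k+1}\mathcal C$. Taking the mean of the displayed identity and using (7), we get
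$$\mathcal M[P]=\frac12\sum_{\nu\neq0}\Delta_\nu\Big(G_\nu\big(P(x),P(x+h\nu)\big)-G_\nu\big(u^x,u^{x+h\nu}\big)\Big).$$
The expression in large parentheses lies in $h^{k+1}\mathcal C$, and hence so does $\mathcal M[P]$.

**From $p$ to $p+1$.** Let $r$ and $\mu$ be the values at $h=0$ of $h^{-p-1}\mathcal R[U_p]$ and $h^{-p-1}\mathcal M[U_p^\infty]$. By (9) and (10), $\langle r^\infty\rangle=0$.

Put $U_{p+1}=U_p+h^{p+1}w$. By the integral mean value formula, $h^{-p-1}\mathcal R[U_{p+1}]\in\mathcal A$ and $h^{-p-1}\mathcal M[U^\infty_{p+1}]\in\mathcal C$. It suffices to make their values at $h=0$ vanish. With $L=L(u(x,t))$, this means
$$r+\partial_\tau w-Lw=0,\tag{11}$$
$$\mu+\partial_t\langle w^\infty\rangle+\frac12\sum_{\nu\ne0}\nu\cdot\nabla_x\big(G_\nu'(u,u)(w^\infty,w^\infty)\big)=0.\tag{12}$$

We take $w=\bar a+a+b$, where $\bar a(x,t)\in\mathbb R^m$ is still to be chosen, and
$$a=L_0^{-1}r^\infty,$$
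$$b=-e^{\tau L_0}a-\int_0^\tau e^{(\tau-\sigma)L_0}\big(r^\flat-\langle r^\flat\rangle\big)(\sigma)\,d\sigma+\int_\tau^\infty\langle r^\flat\rangle(\sigma)\,d\sigma .$$
By Lemma 4, $a\in\mathcal C$ and $b\in\mathcal E$. We have $La=r^\infty$, $\partial_\tau b-Lb=-r^\flat$ and $L\bar a=0$. So (11) holds for every $\bar a$.

Consistency gives $G_\nu'(u,u)(\bar a,\bar a)=\int_{\Gamma_\nu}A_n(u)\bar a$. By (8), equation (12) therefore becomes
$$\partial_t\bar a+\sum_j\partial_j\big(A_j(u)\bar a\big)=-\mu-\frac12\sum_{\nu\ne0}\nu\cdot\nabla_x\big(G'_\nu(u,u)(a,a)\big).$$
The condition $w=0$ at $t=\tau=0$ becomes
$$\bar a(x,0)=-\int_0^\infty\langle r^\flat\rangle(x,0,\sigma)\,d\sigma .$$
Extend the source and the initial data using a cutoff equal to $1$ near $\Omega$. The result is a linear symmetrizable hyperbolic Cauchy problem on $Q$ with smooth coefficients and data. It has a smooth solution, which completes the induction. ∎

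Extend each $w_j$ to $Q$ by a cutoff equal to $1$ near $\Omega$, and define $v_h\in V_h$ by
$$(v_h)_i(t)=U_p(hi,t,t/h,h).$$
Then $v_h(0)=\Pi u(0)$ and $\|v_h-u\|_{L^\infty(Q)}\le Ch^{k+1}$. By (10),
$$|(\partial_tv_h,\varphi)-H(v_h,\varphi)|\le Ch^p\|\varphi\|\tag{13}$$
whenever $\varphi\in V_h$ and $\operatorname{supp}\varphi\times\{t\}$ lies in a fixed small neighbourhood of $\Omega$.

## 5. Stability

Let $\chi\in C^\infty(Q;[0,1])$ satisfy
$$\chi_tS+\sum_j(\partial_j\chi)SA_j\le0,\tag{14}$$
and suppose the values of $u$ on $\operatorname{supp}\chi$ satisfy (D). Call a cell *active* at time $t$ if it meets $\operatorname{supp}\chi(\cdot,t)$. Let $K^*$ be the union of $K$ and its face neighbours, and let $N_t$ be the union of the $K^*$ over active $K$.

**Lemma 6.** *Let $v,w$ be $C^1$ curves in $V_h$, and put $\xi=v-w$. Suppose that at time $t$ we have $|v-u|+|w-u|\le C_0h$ on $N_t$, and*
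$$|(\xi_t,\varphi)-H(v,\varphi)+H(w,\varphi)|\le\varepsilon\,(\|\varphi\|+|\varphi|_J)$$
*for all $\varphi\in V_h$ supported on active cells. Then, at that time,*
$$\frac d{dt}(\chi^2S\xi,\xi)\le C\big(\|\chi\xi\|^2+h\|\xi\|_{N_t}^2+\varepsilon^2\big).$$

*Proof.* Put $\varphi=\Pi(\chi^2S\xi)$, $\eta=\chi^2S\xi-\varphi$ and $\chi_K=\max_K\chi$. Note that $\chi_K\le\chi+Ch$ on $K^*$.

The matrix $\chi^2S$ differs on $K$ from a constant by $O(h\chi_K)$. Inverse inequalities therefore give
$$\|\eta\|_K+h^{1/2}\|\eta\|_{\partial K}\le Ch\chi_K\|\xi\|_K.\tag{15}$$

Since $v$ and $w$ are within $O(h)$ of $u$, the differences of their fluxes equal the linearized fluxes up to $O(h|\xi|)$. Also $\|\varphi\|_K\le C\chi_K^2\|\xi\|_K$. Using inverse inequalities again,
$$|H(v,\varphi)-H(w,\varphi)-B(\xi,\varphi)|\le C\sum_K\chi_K^2\|\xi\|_{K^*}^2\le C\big(\|\chi\xi\|^2+h^2\|\xi\|_{N_t}^2\big).$$

Write $B(\xi,\varphi)=B(\xi,\chi^2S\xi)-B(\xi,\eta)$. By (6), (14) and (D), there is $c_1>0$ with
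$$\tfrac12\big(\partial_t(\chi^2S)\xi,\xi\big)+B(\xi,\chi^2S\xi)\le-c_1|\chi\xi|_J^2+C\|\chi\xi\|^2 .$$

For $B(\xi,\eta)$ we use (5). On $K$, the function $\eta$ is orthogonal to $A_j(u(x_K,t))\partial_j\xi$ for any fixed $x_K\in K$. So the volume term on $K$ is at most $C\|\xi\|_K\|\eta\|_K$. On a face $\gamma$ of $K$,
$$\chi_K\|[\xi]\|_\gamma\le\|\chi[\xi]\|_\gamma+Ch^{1/2}\|\xi\|_{K^*}.$$
With (15), these bounds give
$$|B(\xi,\eta)|\le Ch^{1/2}|\chi\xi|_J\|\xi\|_{N_t}+Ch\|\xi\|_{N_t}^2 .$$

Finally, $\|\varphi\|+|\varphi|_J\le C(\|\chi\xi\|+|\chi\xi|_J+h^{1/2}\|\xi\|_{N_t})$. Insert these estimates into
$$\tfrac12\tfrac d{dt}(\chi^2S\xi,\xi)=(\xi_t,\varphi)+\tfrac12\big(\partial_t(\chi^2S)\xi,\xi\big),$$
and absorb the terms containing $|\chi\xi|_J$ by Young's inequality. ∎

## 6. Proof of Theorems 1 and 2

For Theorem 1 set $\psi\equiv-1$, so that $\Omega_\delta=Q$ for $\delta\le1$. In both cases take $\Omega=\Omega_0$ in Section 4. Fix $p\ge M+1+d/2$ and put $\xi=u_h-v_h$, so $\xi(0)=0$.

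### Step 1. $\xi=O(h^{M+1})$ uniformly on each $\Omega_\delta$

*Theorem 1.* As long as $\|\xi\|_\infty\le h$, Lemma 6 applies with $\chi=1$ and $\varepsilon=Ch^p$, by (13). Gronwall's inequality gives $\|\xi\|\le Ch^p$, and hence
$$\|\xi\|_\infty\le Ch^{p-d/2}\le Ch^{M+1}<h/2 .$$
By continuation, $u_h$ exists and satisfies this bound on all of $[0,T]$.

*Theorem 2.* Put
$$X(\delta)=\sup_t\int_{\{\psi(\cdot,t)\le-\delta\}}|\xi|^2 .$$
By assumption $X(\delta)\le C$. For $0<\delta'<\delta$, take $\chi=\theta(\psi)$, where $\theta$ is smooth and nonincreasing, equals $1$ on $(-\infty,-\delta]$, and vanishes on $[-\frac12(\delta+\delta'),\infty)$. Then (4) implies (14), and $N_t\times\{t\}\subset\Omega_{\delta'}$ for small $h$. Lemma 6 and Gronwall's inequality give
$$X(\delta)\le C\big(hX(\delta')+h^{2p}\big).$$
Iterating $2p$ times gives $X(\delta)\le Ch^{2p}$ for every $\delta>0$. The bound for $X(\delta/2)$ and an inverse inequality prove the claim on $\Omega_\delta$.

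We also verify the last sentence of Theorem 2. We have $(\partial_t\Pi u,\varphi)=H(u,\varphi)$. On $K$,
$$f_j(u)-f_j(\Pi u)=A_j(u(x_K,t))(u-\Pi u)+O(h^{k+2}),$$
and the first term is orthogonal to $\partial_j\varphi$. The total area of the faces is $O(h^{-1})$. Hence
$$|H(u,\varphi)-H(\Pi u,\varphi)|\le Ch^{k+1}\|\varphi\|+Ch^{k+1/2}|\varphi|_J .$$
Lemma 6 with $\chi=1$ gives $\|u_h-\Pi u\|_\infty\le Ch^{k+1/2-d/2}$, as long as this norm is at most $h$. If $2k>d+1$ the bound is $o(h)$, so it continues to time $T$.

### Step 2. The expansion (1)

For $y\in Y$ set
$$E(x,y,t,\tau,h)=U_p(x-hy,t,\tau,h)(y)-u(x,t),$$
and extend periodically in $y$. Then $(v_h-u)(x,t)=E(x,x/h,t,t/h,h)$. Moreover $E=h^{k+1}(E_1+E_2)$, with $E_1\in\mathcal C$ and $E_2\in\mathcal E$ uniformly in $y$.

Expand $E_1$ by Taylor's formula in $h$. Expand $E_2$ in $(t,h)$ about $(0,0)$ and substitute $t=h\tau$. The coefficients of the powers of $h$ are profiles and layer profiles, respectively. The remainder of order $s$ for $E_2$ is
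$$O\big((h+t)^s(1+\tau)^{-s}\big)=O(h^s).$$
With Step 1 this proves (1). In particular $e:=u_h-u=O(h^{k+1})$ on each $\Omega_\delta$.

### Step 3. A weak estimate

This is the duality argument of [5, 8]. Fix $\delta>0$ and a smooth $\zeta:\mathbb T^d\to\mathbb R^m$. We claim that
$$|(e(t_*),\zeta)|\le Ch^{2k+1},\tag{16}$$
uniformly over all $t_*$ with $\operatorname{supp}\zeta\times\{t_*\}\subset\Omega_\delta$.

Solve $z_t+\sum_jA_j(u)^{\mathsf T}\partial_jz=0$ on $[0,t_*]$ with $z(t_*)=\zeta$. This system is symmetrized by $S^{-1}$, so $z$ is smooth, with bounds uniform in $t_*$.

The support of $z$ lies in $\Omega_\delta$. To see this, take a smooth nondecreasing $\kappa$ that vanishes exactly on $(-\infty,-\delta]$ and is constant on $[0,\infty)$. By (4), the energy $I(t)=\int\kappa(\psi)S^{-1}z\cdot z$ satisfies $I'\ge-CI$. Since $I(t_*)=0$, it vanishes on $[0,t_*]$.

Thus $e=O(h^{k+1})$ on every cell that contributes to
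$$\frac d{dt}(e,\Pi z)=H(u_h,\Pi z)-H(u,\Pi z)+(e,\Pi z_t).$$
The face terms are $O(h^{-1}h^{k+1}h^{k+1})$, because $[\Pi z]=O(h^{k+1})$. In the other terms we use
$$f_j(u_h)-f_j(u)=A_je+O(h^{2k+2}),\qquad\partial_j\Pi z=\partial_jz+O(h^k),\qquad\Pi z_t=z_t+O(h^{k+1}).$$
The right side is therefore $(e,z_t+\sum_jA_j^{\mathsf T}\partial_jz)+O(h^{2k+1})=O(h^{2k+1})$. Since $(e,\Pi z)=0$ at $t=0$ and $(e(t_*),\zeta-\Pi\zeta)=O(h^{2k+2})$, we obtain (16).

### Step 4. The means vanish

Let $g(x,y)$ be periodic in $y$ and smooth in $x\in\mathbb T^d$, uniformly in $y$. The periodic trapezoidal rule is accurate to every order, so for every $s$,
$$\int_{\mathbb T^d}g(x,x/h)\,dx=\int_Yh^d\sum_ig(hi+hy,y)\,dy=\int_{\mathbb T^d}\langle g\rangle\,dx+O(h^s).$$
Together with (1) and (16), this gives
$$\sum_{j=k+1}^{2k}h^j\int\big(\langle a_j\rangle(x,t_*)+\langle b_j\rangle(x,t_*/h)\big)\cdot\zeta\,dx=O(h^{2k+1}).$$

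First fix $t_*>0$ and let $h\to0$. The layer terms are smaller than every power of $h$. Hence $\langle a_j\rangle=0$ on $\{\psi<0\}$ for $j\le2k$, including at $t=0$ by continuity.

Next take $\zeta$ supported in $\{\psi(\cdot,0)<0\}$, and put $t_*=h\tau$ with $\tau$ fixed. The $a_j$ terms now vanish for small $h$. Hence $\langle b_j\rangle(x,\tau)=0$ whenever $\psi(x,0)<0$ and $j\le2k$. This proves (2) in Theorem 1.

In Theorem 2, the points of $\Omega_\delta$ with $\psi(x,0)\ge0$ have $t$ bounded away from $0$. The layer terms are smaller than every power of $h$ there. So we may subtract the means from $a_j$ and $b_j$, $j\le2k$, without affecting (1) on $\Omega_\delta$. This gives (2).

### Step 5. Differences and filtering

A shift of $x$ by $he_j$ changes $x/h$ by a period. So $\partial_h^\alpha$ acts only on the first argument of each term of (1), and it preserves uniform smoothness and zero means. Choose $M\ge2k+|\alpha|$. The differenced remainder is then $O(h^{2k+1})$, and the first bound in (3) follows.

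Now let $g$ be as in Step 4, with $\langle g\rangle=0$. Taylor's formula gives
$$\Phi_h*\big(g(\cdot,\cdot/h)\big)(x)=\sum_{|\beta|<k}\frac{(-h)^{|\beta|}}{\beta!}\int z^\beta\Phi(z)\,(\partial_x^\beta g)\big(x,\tfrac xh-z\big)\,dz+O(h^k).$$
Periodize in $z$. By (K2), each integral is a constant multiple of $\langle\partial_x^\beta g\rangle=0$.

After differencing and filtering, each term of (1) with $j\le2k$ is therefore $O(h^{j+k})=O(h^{2k+1})$. The other terms are already of that size. By (K1), $\Phi_h*u-u$ and each of its derivatives are $O(h^{2k+1})$. This proves the second bound in (3).

Finally, $\int_Yg(hi+hy,y)\,dy=O(h)$ when $\langle g\rangle=0$. Applied to the term $j=k+1$, this gives the statement about averages. ∎

### Non-smooth fluxes

The local Lax–Friedrichs flux involves a maximum of two wave speeds, so it is not smooth. Suppose the spectral radius of $A_n$ is smooth, as it is under (N) for scalar laws and the Euler equations. Then this flux differs by $O(|a-b|^2)$ from the smooth flux that uses the speed at $\frac12(a+b)$, and the following result applies.

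**Corollary 7.** *In the setting of Theorem 1, let $d\le4k$. Let $\tilde u_h$ be computed with a locally Lipschitz flux equal to $\hat f_n(a,b)+O(|a-b|^2)$. Then, uniformly on $[0,T]$,*
$$\|\tilde u_h-u\|\le Ch^{k+1},\qquad\|\Phi_h*\tilde u_h-u\|\le Ch^{2k+1}.$$

*Proof.* Put $\xi=\tilde u_h-u_h$. While $\|\xi\|_\infty\le h$, we have $|[\tilde u_h]|^2\le Ch^{2k+2}+Ch|[\xi]|$. So Lemma 6 applies with $\chi=1$ and $\varepsilon=C(h^{2k+3/2}+\|\xi\|)$, and it gives $\|\xi\|\le Ch^{2k+3/2}$. Since $d\le4k$, this implies $\|\xi\|_\infty=o(h)$, and the bound continues to time $T$. Now use (3) and the $L^2$ boundedness of the filter. ∎

## 7. Proof of Theorem 3

Here $f(u)=u^2/2$ and $\hat f(a,b)=\frac12\max\{\max(a,0)^2,\min(b,0)^2\}$. The method of characteristics gives, near $x=0$,
$$u(x,t)=\frac x{1+t}+\frac{x^{k+1}}{(1+t)^{k+2}}+O(|x|^{2k+1}).\tag{17}$$

### Step 1. The error near $0$ is $o(h)$

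Let $w$ be the continuous degree-$k$ Lagrange interpolant of $u$, and put $\xi=u_h-w$. Let $I$ be either $\mathbb T$ or an interval $(-\beta,\beta)$ with $\beta$ a node. In the second case assume that $w$ and both traces of $u_h$ are positive at $\beta$ and negative at $-\beta$. We claim that
$$\frac12\frac d{dt}\|\xi\|_I^2\le-\frac12\int_Iw_x\xi^2-\int_I(w_t+ww_x)\xi .\tag{18}$$

Test the scheme with $\xi1_I$ and use the identity
$$f(u_h)\xi_x=\partial_x\int_w^{u_h}f(s)\,ds-w_x\big(w\xi+\tfrac12\xi^2\big).$$
Each interior node contributes $\int_{u_h^-}^{u_h^+}(\hat f-f(s))\,ds\le0$. The endpoints contribute $-\frac16\xi^2(w+2u_h)\big|_{-\beta}^{\beta}\le0$, with interior traces. This proves (18).

The residual satisfies $|w_t+ww_x|\le C(h^{k+1}+|u|h^k)$. Taking $I=\mathbb T$ shows that $u_h$ exists on $[0,T]$ and that $\|\xi\|\le Ch^k$. Hence $\|u_h-u\|_\infty\le Ch^{1/2}$.

By (17), the sign conditions then hold on $[0,T]$ at a node $\beta=C_1h^{1/2}+O(h)$, if $C_1$ is large. On this interval the residual has $L^2$ norm $O(h^{k+3/4})$. So (18) and an inverse inequality give
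$$\|u_h-u\|_{L^\infty(-\beta,\beta)}\le Ch^{k+1/4}=o(h).$$

### Step 2. Rescaling

Let $\operatorname{supp}\Phi\subset[-R,R]$, and fix an integer $J>2R+1$. The flux is positively homogeneous of degree two, so $U(y,t)=u_h(hy,t)/h$ solves the same scheme with unit cells. The function $y/(1+t)$ also solves that scheme. By Step 1, $V=U-y/(1+t)$ tends to $0$ uniformly for $|y|\le J+1$.

Consequently the flux is $f(U^-)$ at the nodes $1,\dots,J$, and $f(U^+)$ at the nodes $-1,\dots,-J$. At the node $0$ it is $O(|V|^2)$.

So on $(-J,J)$ the function $V$ solves a closed finite system of ODEs that is independent of $h$ and linear up to $O(|V|^2)$. Its initial value is $h^k\Pi y^{k+1}$. With $s=\log(1+t)$, Gronwall's inequality gives
$$V=\frac{h^k}{1+t}Z(y,s)+O(h^{2k})\qquad\text{on }(0,J),\tag{19}$$
where $Z(\cdot,0)=\Pi y^{k+1}$ and $Z_s=\Lambda Z$. Integrating the linearized scheme by parts shows that $\Lambda$ is given by
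$$\int_j^{j+1}(\Lambda Z)\varphi=-\int_j^{j+1}yZ_y\varphi-j\,[Z]_j\,\varphi(j^+)\qquad(\varphi\in P^k,\ 0\le j<J).$$

### Step 3. A mode that survives filtering

The kernel of $\Lambda$ consists of the constants. Indeed, if $\Lambda Z=0$, the choice $\varphi=(y-j)Z_y$ gives $Z_y=0$ on each cell. The choice $\varphi=1$ then gives $[Z]_j=0$ for $j\ge1$.

On the first cell $\Lambda Z=-yZ_y$. So the functional $\ell(Z)=Z(0^+)$ satisfies $\ell\Lambda=0$ and $\ell(1)=1$. It follows that $0$ is an algebraically simple eigenvalue, with spectral projection $Z\mapsto\ell(Z)1$. Therefore
$$Z(\cdot,s)=c_0+\sum_{\lambda\ne0}e^{\lambda s}q_\lambda(\cdot,s),\qquad c_0=(\Pi y^{k+1})(0^+),$$
where the sum is finite and each $q_\lambda$ is polynomial in $s$. On $(0,1)$, the function $y^{k+1}-\Pi y^{k+1}$ is the monic Legendre polynomial of degree $k+1$. It does not vanish at $0$, so $c_0\ne0$.

By (17), (19) and (K1), uniformly for $y\in[R,R+1]$,
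$$(\Phi_h*u_h-u)(hy,t)=\frac{h^{k+1}}{1+t}\,\Theta(y,s)+O(h^{2k+1}),\qquad\Theta=\Phi*Z-y^{k+1}e^{-(k+1)s}.$$
The function $\Theta(R,\cdot)$ is an exponential polynomial whose component with exponent $0$ is $c_0\neq0$. It is analytic and not identically zero, so it has finitely many zeros in $[0,\log(1+T)]$.

For every other $s$, continuity makes $|\Theta(\cdot,s)|$ bounded below on an interval of $y$. The filtered error is then at least $ch^{k+1}$ on an interval of length comparable to $h$. This gives both lower bounds. ∎
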